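# A sharp Brunn–Minkowski gap on sub-Riemannian manifolds, and the failure of CD(K,∞) for every measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a full-support Radon measure on a sub-Riemannian manifold satisfies $m(\operatorname{Mid}(A_0,A_1))\ge c\sqrt{m(A_0)m(A_1)}$ near a point where the distribution has corank $\ell$. We prove that $c\le 2^{-\ell}$, and that this bound is attained in every dimension and corank. Consequently, a sub-Riemannian manifold satisfying $\mathsf{CD}(K,\infty)$ for some full-support Radon measure is Riemannian. This settles the case left open by Navarro and Pan. The bound also holds for smooth, strongly convex sub-Finsler structures.

## 1. Introduction

### Setting

Let $M$ be a connected smooth $n$-manifold without boundary, and let $X_1,\dots,X_k$ be smooth bracket-generating vector fields. Write
$$X(x)w=\sum_i w_iX_i(x),\qquad \mathcal D_x=X(x)\mathbb R^k,\qquad \ell(x)=n-\dim\mathcal D_x .$$
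The corank $\ell(x)$ may vary with $x$.

Let $|\cdot|_x$ be norms on $\mathbb R^k$ such that, on $\{w\neq0\}$, the function $(x,w)\mapsto|w|_x^2$ is smooth and has positive definite Hessian in $w$. The distance $d(x,y)$ is the infimum of $\int|w|_\eta\,dt$ over curves from $x$ to $y$ with $\dot\eta=X(\eta)w$. The Euclidean norm gives the general sub-Riemannian structure considered in [RS, NP].

For compact sets $A_0,A_1$, consider the closed set
$$\operatorname{Mid}(A_0,A_1)=\{z:\ d(x,z)=d(z,y)=\tfrac12d(x,y)\text{ for some }x\in A_0,\ y\in A_1\}.$$
Given $c>0$, a Radon measure $m$ satisfies $\mathrm{BM}_c$ on an open set $U$ if
$$m(\operatorname{Mid}(A_0,A_1))\ge c\sqrt{m(A_0)\,m(A_1)}\qquad\text{for all compact }A_0,A_1\subset U.$$

### Previous results

Juillet [J] disproved the curvature-dimension condition when the rank is everywhere less than $n$. Magnabosco and Rossi [MR1] treated two-dimensional and strongly regular almost-Riemannian structures. For complete sub-Riemannian manifolds that are not Riemannian, the two strongest results are the following.

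* Rizzi and Stefani [RS] proved that the Bakry–Émery inequality, and hence $\mathsf{CD}(K,\infty)$, fails for every **smooth positive** measure.
* Navarro and Pan [NP] proved that $\mathsf{CD}(K,N)$ fails for every full-support Radon measure when **$N<\infty$**. Their proof uses the splitting theorem, and they explicitly leave $N=\infty$ open.

In sub-Finsler geometry, $\mathsf{CD}(K,N)$ with $N<\infty$ is known to fail for smooth strongly convex norms, smooth positive measures and rank everywhere less than $n$ [MR2]. It also fails for non-abelian Carnot groups with any norm and Haar measure [SF]. We do not treat non-smooth norms.

In the positive direction, the inequalities of [BKS, BR] give $\mathrm{BM}_c$ for Lebesgue measure with $c=4^{-\ell}$ on H-type groups of corank $\ell$, and with $c=1/8$ on the Grushin plane. Milman [Mi] studied curvature conditions with such multiplicative losses, including their optimality on model spaces.

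### New results

**Theorem 1.** *Let $m$ be any Radon measure on $M$ satisfying $\mathrm{BM}_c$, with $c>0$, on an open set $U\subset\operatorname{supp}m$. Then:*

*(a) On $U$, the measure $m$ is absolutely continuous in charts. Its density is locally bounded and locally bounded away from zero.*

*(b) $c\le2^{-\ell(p)}$ for every $p\in U$.*

*(c) If $\ell\ge\ell_0$ on a nonempty open subset of $U$, then $c\le4^{-\ell_0}$.*

H-type groups show that (c) is sharp. The next theorem shows that (b) is sharp.

**Theorem 2.** *Let $1\le\ell\le n-1$. Let $\mathbb G_\ell$ be $\mathbb R\times\mathbb R^\ell$ with the sub-Riemannian structure generated by $\partial_x,x\partial_{y_1},\dots,x\partial_{y_\ell}$. Then Lebesgue measure on $\mathbb G_\ell\times\mathbb R^{n-\ell-1}$ satisfies $\mathrm{BM}_c$ globally with $c=2^{-\ell}$. The corank is $\ell$ on $\{x=0\}$.*

**Corollary 3.** *Suppose that $(M,d,m)$ satisfies $\mathsf{CD}(K,\infty)$ for some $K\in\mathbb R$ and some Radon measure $m$. Then $\mathcal D_p=T_pM$ at every interior point $p$ of $\operatorname{supp}m$. In particular, a sub-Riemannian manifold satisfying $\mathsf{CD}(K,\infty)$ for a full-support Radon measure is Riemannian.*

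*Proof.* Let $U\subset\operatorname{supp}m$ be an open neighbourhood of $p$ of diameter $\delta$. Let $A_0,A_1\subset U$ be compact sets of positive measure, and let $\mu_i$ be the normalized restriction of $m$ to $A_i$. The $\mathsf{CD}(K,\infty)$ condition gives a Wasserstein midpoint $\mu$ of $\mu_0,\mu_1$ with
$$\operatorname{Ent}_m(\mu)\le-\tfrac12\log m(A_0)-\tfrac12\log m(A_1)+|K|\delta^2/8.$$
Since $\mu$ is concentrated on $\operatorname{Mid}(A_0,A_1)$, Jensen's inequality gives $\mathrm{BM}_c$ with $c=e^{-|K|\delta^2/8}$. For small $\delta$ we have $c>1/2$, so $\ell(p)=0$. ∎

Corollary 3 contains the no-CD theorems of both [RS] and [NP]. Theorem 1 is stronger still: it is local, it concerns only midpoints of sets, and it gives the optimal size of the failure. The restriction to interior points is necessary, because suitably weighted Grushin half-planes satisfy $\mathsf{CD}(0,N)$ [RS].

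The almost-everywhere Bakry–Émery inequality can hold for degenerate weights on the full Grushin plane [RS]. For arbitrary measures it is therefore the transport formulation, rather than the pointwise one, that can be disproved.

### Method

We first prove (a) by a contraction argument using two midpoint maps. We then test $\mathrm{BM}_c$ on small ellipsoids along a geodesic, and sum the resulting inequalities over many intervals so that the unknown density telescopes away. What remains is an inequality for Gram determinants of polynomials.

Testing on sets adapted to the differential of the midpoint map is Juillet's idea [J]. The description of Jacobi fields by Gramians, and the use of their orders of vanishing, follow [ABR, BR]. Part (a) has Euclidean and Riemannian predecessors due to Borell [Bo] and Han [H].

In Sections 2–6, $m$, $U$ and $c$ are as in Theorem 1.

## 2. Short geodesics and midpoint maps

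Fix $p\in U$ and coordinates centred at $p$. The Hamiltonian is
$$H(x,\xi)=\max_w\Big(\xi\cdot X(x)w-\tfrac12|w|_x^2\Big)=\tfrac12|X(x)^T\xi|_{x,*}^2 .$$
It is smooth on $\{H>0\}$. There the maximizer $w$ is unique and satisfies $Xw=H_\xi$ and $|w|_x^2=2H$. Moreover, $H_{\xi\xi}=X\Sigma X^T$, where $\Sigma$ is smooth and positive definite.

Choose $\lambda_*=(0,\xi_*)\in T_p^*M$ with $H(\lambda_*)>0$. Let $\gamma_\lambda$ be the projection of the Hamiltonian trajectory starting at $\lambda\in T^*M$. For an interval $I$, let $I_-$ and $I_+$ be its left and right halves. All intervals are compact and have positive length.

**Lemma 4.** *There are $T>0$ and an open neighbourhood $\Omega\subset T^*M$ of $\lambda_*$ with the following properties, for $\lambda\in\Omega$ and times in $[-T,T]$.*

*(i) The curves $\gamma_\lambda$ stay in a fixed compact subset of $U$ inside the chart. The only midpoint of $\gamma_\lambda(s)$ and $\gamma_\lambda(t)$ is $\gamma_\lambda(\frac{s+t}2)$.*

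*(ii) The derivative of $\lambda\mapsto\gamma_\lambda(t)$ is*
$$(v,\zeta)\longmapsto R(t)\Big(v+\int_0^tQ(\tau)\zeta\,d\tau\Big),\qquad Q=P^TP.\tag{1}$$
*Here $R$ and $P$ are matrices depending smoothly on $(\lambda,t)$. Both $R$ and $R^{-1}$ are bounded, and $R(t)\operatorname{Im}Q(t)=\mathcal D_{\gamma_\lambda(t)}$.*

*Proof.* (i) Write $\lambda=(x_0,\xi_0)$. The method of characteristics gives a smooth solution of
$$\partial_tu+H(x,d_xu)=0,\qquad u(0,x)=\xi_0\cdot x,$$
on $(-T_0,T_0)\times W$. The time $T_0$ and the neighbourhood $W$ of $p$ can be chosen independently of $\xi_0$ near $\xi_*$. Any curve $\eta:[s,t]\to W$ with control $w$ satisfies
$$u(t,\eta(t))-u(s,\eta(s))\le\tfrac12\int_s^t|w|_\eta^2 .$$
Equality holds for $\gamma_\lambda$, and equality forces $\dot\eta=H_\xi(\eta,d_xu)$. Thus $\gamma_\lambda|_{[s,t]}$ is the unique energy minimizer in $W$ with its endpoints.

Shrink $\Omega$ and $T$ so that all curves starting on $\gamma_\lambda$, and of at most twice its length, stay in a compact subset of $W$. Then $\gamma_\lambda|_{[s,t]}$ is the unique constant-speed length minimizer in $M$ with its endpoints. Any midpoint of these endpoints is joined to both by minimizers, by compactness. Their concatenation must be $\gamma_\lambda|_{[s,t]}$.

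(ii) Let $(R,S)$ be the matrix solution of the linearized Hamiltonian system with $R(0)=\mathrm{Id}$ and $S(0)=0$. For small $T$ and $\Omega$, both $R$ and $R^{-1}$ are bounded. Let $(\delta x,\delta\xi)$ be the solution with initial value $(v,\zeta)$. Conservation of the symplectic form gives
$$R^TS=S^TR,\qquad R^T\delta\xi-S^T\delta x=\zeta.$$
Therefore
$$(R^{-1}\delta x)'=R^{-1}H_{\xi\xi}(\delta\xi-SR^{-1}\delta x)=R^{-1}H_{\xi\xi}R^{-T}\zeta .$$
Take $P=\Sigma^{1/2}X^TR^{-T}$. ∎

Put $G(I)=G_\lambda(I)=\int_IQ$. Call $I$ *regular for $\lambda$* if $G(I)$ is positive definite. An interval containing a regular interval is regular.

Let $I=[s,t]$ be regular, with midpoint $o$. By (1), $\lambda\mapsto(\gamma_\lambda(s),\gamma_\lambda(t))$ is a local diffeomorphism. By Lemma 4(i), each pair $(x,y)$ near $(\gamma_\lambda(s),\gamma_\lambda(t))$ then has a unique midpoint $\Phi(x,y)$, and $\Phi$ is smooth. Formula (1) gives
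$$D\Phi\big(R(s)v_0,R(t)v_1\big)=R(o)\big(G(I_+)G(I)^{-1}v_0+G(I_-)G(I)^{-1}v_1\big).\tag{2}$$

**Lemma 5.** *Each interval $I\subset[-T,T]$ is regular for an open dense set of $\lambda\in\Omega$. If $0$ is an endpoint of $I$, the same holds in $\Omega\cap T_p^*M$.*

*Proof.* Openness is clear. Let $s,t$ be the endpoints of $I$, in either order. By (1), the map $\lambda\mapsto\gamma_\lambda(s)$ is a submersion. It suffices to prove density in each of its fibres.

On such a fibre, the differential of $E(\lambda)=\gamma_\lambda(t)$ has image $R(t)\operatorname{Im}G(I)$. Since $Q$ is continuous and positive semidefinite, $\ker G(I)\subset\ker Q(t)$. Hence the image of $dE$ contains $\mathcal D_{E(\lambda)}$.

Every nonempty open subset of the fibre contains a smaller one on which $E$ has constant rank and parametrizes a submanifold. All the $X_i$ are tangent to this submanifold. By bracket generation, it has dimension $n$. So $G(I)$ is invertible on the smaller set. ∎

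Baire's theorem gives two consequences.

* For a dense set of $\lambda\in\Omega$, every interval is regular. We call these $\lambda$ *generic*.
* There is $\lambda_p\in\Omega\cap T_p^*M$ for which every interval containing $0$ is regular.

## 3. Proof of Theorem 1(a)

In this section $B(x,r)$ is a closed Euclidean ball in a chart. Let $O$ be the set of $x\in U$ for which there are $\kappa,r_0>0$ such that
$$m(B(z,r))\ge\kappa r^n\qquad\text{for all }z\text{ near }x\text{ and all }r<r_0.$$
The set $O$ is open and does not depend on the charts.

**Step 1: $O$ is dense in $U$.** By differentiation of Radon measures [Ma, Theorem 2.12], the ratio $r^n/m(B(x,r))$ has a finite limit for $m$-almost every $x$. Since $U\subset\operatorname{supp}m$, the set
$$\mathcal G=\{x\in U:\ \liminf_{r\to0}r^{-n}m(B(x,r))>0\}$$
is dense in $U$.

Take a generic $\lambda$, and put $h=T/2$, $\Gamma=G([0,h])$ and $z_j=\gamma_\lambda(jh)$ for $j=-1,0,1,2$. Near $z_j$, use the coordinates
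$$y\mapsto\Gamma^{-1/2}R(jh)^{-1}(y-z_j).$$
Let $\Phi_0(x,y)$ be the midpoint of $x$ near $z_{-1}$ and $y$ near $z_1$. Let $\Phi_1(x,y)$ be the midpoint of $x$ near $z_2$ and $y$ near $z_0$. Thus $\Phi_i$ takes values near $z_i$, and its second argument is near $z_{1-i}$.

In these coordinates $\Phi_i(0,0)=0$, and (2) gives
$$D_x\Phi_i(0,0)=(\mathrm{Id}+N_i)^{-1},\qquad D_y\Phi_i(0,0)=N_i(\mathrm{Id}+N_i)^{-1},$$
where
$$N_0=\Gamma^{-1/2}G([-h,0])\Gamma^{-1/2},\qquad N_1=\Gamma^{-1/2}G([h,2h])\Gamma^{-1/2}.$$
These matrices are positive definite, so $\|D_y\Phi_i(0,0)\|<1$. Choose $\delta>0$ and $\theta<1$ such that, on $B(0,2\delta)\times B(0,2\delta)$, both partial derivatives are invertible and
$$|\Phi_i(x,y)-\Phi_i(x',y')|\le L|x-x'|+\theta|y-y'|\tag{3}$$
for some $L$. We take $\delta$ small enough that all these coordinate balls lie in $U$.

Choose $\varepsilon\in(0,\delta)$ such that each $z$ with $|z|\le\varepsilon$ equals $\Phi_i(x,0)$ for some $|x|<\delta$. Let $K_i$ be the closed $\varepsilon$-ball about $z_i$, for $i=0,1$.

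Suppose $z=\Phi_i(x,0)\in K_i$. By the implicit function theorem, for all $(x',z')$ near $(x,z)$ the equation $\Phi_i(x',y)=z'$ has a solution with $|y|<\varepsilon$. We may choose $x'\in\mathcal G$. By compactness, there is a **finite** set $F\subset\mathcal G$ such that every $z\in K_i$ can be written as
$$z=\Phi_i(x,y),\qquad x\in F,\quad |x|<\delta,\quad y\in K_{1-i}.$$

Define
$$\mu(r)=\min_{i=0,1}\ \inf_{z\in K_i}m(B(z,r)).$$
For small $r>0$ this is finite. It is also positive, since the $K_i$ are compact subsets of $\operatorname{supp}m$. With $x,y,z$ as above, (3) gives
$$\operatorname{Mid}\big(B(x,(1-\theta)r/L),\,B(y,r)\big)\subset B(z,r).$$
Since $F\subset\mathcal G$ is finite, the first ball has measure at least $\kappa r^n$ for all small $r$, with a uniform $\kappa>0$. So $\mathrm{BM}_c$ yields
$$\mu(r)\ge c\sqrt{\kappa r^n\mu(r)},\qquad\text{that is,}\qquad\mu(r)\ge c^2\kappa r^n.$$
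Hence $\gamma_\lambda(0)\in O$. Generic $\lambda$ accumulate at $\lambda_*$, so $p\in\overline O$. The point $p\in U$ was arbitrary.

**Step 2: $O=U$.** Let $\Phi$ be the midpoint map for $\lambda_p$ and $[-T,T]$. By (2), both partial derivatives are invertible. Thus $\{\Phi=p\}$ is locally the graph of a diffeomorphism $x\mapsto y$. Since $O$ is open and dense, we can choose $x,y\in O$ on this graph.

Every $z$ near $p$ equals $\Phi(x,y')$ with $y'$ near $y$. For a uniform constant $L$,
$$\operatorname{Mid}(B(x,r),B(y',r))\subset B(z,Lr).$$
Now $\mathrm{BM}_c$ gives $p\in O$.

**Step 3: the upper bound.** Let $\Phi$ be the midpoint map for $\lambda_p$ and $[0,T]$. Since $[0,T/2]$ is regular, $D_y\Phi$ is invertible. Hence there is a small ball $W$ about $\gamma_{\lambda_p}(T/2)$ such that, for all $x$ near $p$ and $z\in W$, we can solve $\Phi(x,y)=z$ with $y$ near $\gamma_{\lambda_p}(T)$. By Step 2 and $\mathrm{BM}_c$,
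$$m(B(z,Lr))\ge c\sqrt{\kappa r^n\,m(B(x,r))}$$
for small $r$, with uniform constants. By Fubini's theorem, the integral of the left side over $z\in W$ is $O(r^n)$. Therefore $m(B(x,r))\le Cr^n$ for all $x$ near $p$ and all small $r$.

The two bounds on balls prove (a). ∎

## 4. A telescoping inequality, and the proof of Theorem 1(c)

For positive semidefinite forms $G_-,G_+$ with positive definite sum, put
$$\Delta(G_-,G_+)=\frac{\sqrt{\det G_-\det G_+}}{\det\frac12(G_-+G_+)}=\prod_i2\sqrt{\pi_i(1-\pi_i)},\tag{4}$$
where $\pi_i\in[0,1]$ are the eigenvalues of $G_-$ relative to $G_-+G_+$. This quantity is symmetric in $G_\pm$. It is unchanged by a change of basis or a common positive rescaling.

For a regular interval $I=[s,t]$ with midpoint $o$, define
$$\Delta_\lambda(I)=\Delta(G(I_-),G(I_+)),\qquad\nu_I=\delta_o-\tfrac12\delta_s-\tfrac12\delta_t .$$
We write $\|\cdot\|_{TV}$ for the total variation norm of a signed measure on $\mathbb R$.

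**Proposition 6.** *There is a constant $C_0$ with the following property. If $\lambda\in\Omega$, if $I_1,\dots,I_N$ are regular for $\lambda$, and if $a_1,\dots,a_N>0$, then each $\Delta_\lambda(I_j)$ is positive and*
$$\sum_ja_j\log\frac c{\Delta_\lambda(I_j)}\le C_0\Big\|\sum_ja_j\nu_{I_j}\Big\|_{TV}.\tag{5}$$

*Proof.* Write $m=\rho\,dx$ in the chart. Assume first that both halves of each $I_j$ are regular, and that $\gamma_\lambda(\tau)$ is a Lebesgue point of $\rho$ whenever $\tau$ is an endpoint or midpoint of some $I_j$. At these times put
$$f(\tau)=\log\big(\rho(\gamma_\lambda(\tau))\,|\det R(\tau)|\big).$$
By part (a) and Lemma 4, $|f|\le C_0$, with $C_0$ independent of $\lambda$ and of the intervals.

Let $I=[s,t]$ be one of the intervals, with midpoint $o$, and let $\mathbb B$ be the closed unit ball of $\mathbb R^n$. Set
$$A_0=\gamma_\lambda(s)+\varepsilon R(s)G(I)G(I_+)^{-1}\mathbb B,\qquad A_1=\gamma_\lambda(t)+\varepsilon R(t)G(I)G(I_-)^{-1}\mathbb B.$$
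By (2), $\operatorname{Mid}(A_0,A_1)\subset\gamma_\lambda(o)+(2\varepsilon+O(\varepsilon^2))R(o)\mathbb B$. Apply $\mathrm{BM}_c$, divide by $\varepsilon^n$, and let $\varepsilon\to0$. This gives
$$2^ne^{f(o)}\ge c\,e^{(f(s)+f(t))/2}\frac{\det G(I)}{\sqrt{\det G(I_-)\det G(I_+)}}.$$
Equivalently, $\log(c/\Delta_\lambda(I))\le\int f\,d\nu_I$. Summing proves (5) in this case.

For fixed intervals, the extra assumptions hold for a dense set of $\lambda$. Indeed, the first holds on an open dense set by Lemma 5. The second holds almost everywhere, because each map $\lambda\mapsto\gamma_\lambda(\tau)$ is a submersion. Finally, $\Delta_\lambda(I_j)\le1$ is continuous in $\lambda$ wherever $I_j$ is regular. Passing to the limit proves the general case, including positivity. ∎

**Proof of Theorem 1(c).** Shrink $U$ so that $\ell\ge\ell_0$ on $U$, and take a generic $\lambda$.

For $I=[s,t]$, the kernel of $P(s)$ has dimension at least $\ell_0$. Unit vectors $\zeta$ in this kernel satisfy $\zeta^TG(I)\zeta\le C|I|^3$. Hadamard's inequality therefore gives
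$$\det G(I)\le C'|I|^{n+2\ell_0}.$$

Let $\mathcal I_i$ be the partition of $[0,T]$ into $2^i$ equal intervals. Define
$$b_i=2^{-i}\sum_{I\in\mathcal I_i}\log\frac{\det G(I)}{|I|^n},\qquad\omega_i=2^{-i}\sum_{[s,t]\in\mathcal I_i}\frac{\delta_s+\delta_t}2 .$$
Each $\omega_i$ is a probability measure, and
$$2^{-i}\sum_{I\in\mathcal I_i}\log\Delta_\lambda(I)=b_{i+1}-b_i,\qquad2^{-i}\sum_{I\in\mathcal I_i}\nu_I=2(\omega_{i+1}-\omega_i).$$
Apply (5) to $\mathcal I_0,\dots,\mathcal I_{N-1}$, with weight $2^{-i}$ on $\mathcal I_i$. We obtain
$$N\log c\le b_N-b_0+4C_0\le-2\ell_0N\log2+C''.$$
Divide by $N$ and let $N\to\infty$. ∎

## 5. An inequality for polynomials

Put $\sigma=\sqrt3-1$, $b=\sqrt3+1$ and $I^*=[-\sigma,b]$. The midpoint of $I^*$ is $1$. For a finite-dimensional space $V$ of $\mathbb R^k$-valued polynomials in $\tau$, let $\Delta(V)$ be the quantity (4) for the inner products of $L^2(I_-^*)$ and $L^2(I_+^*)$ on $V$.

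**Proposition 7.** *Let $V=\bigoplus_{j\ge0}V_j$ be a finite sum, where $V_j=\tau^jE_j$ and $E_j\subset\mathbb R^k$ is a subspace of dimension $d_j$. Then*
$$\Delta(V)\le2^{-\sum_{j\ge1}d_j}.$$

*Proof.* **Adding one vector.** Suppose $q\notin W$. Let $N,N_-,N_+$ be the squared distances from $q$ to $W$ in $L^2(I^*)$, $L^2(I_-^*)$, $L^2(I_+^*)$. The Gram determinant formula gives
$$\Delta(W\oplus\mathbb Rq)=\Delta(W)\cdot\frac{2\sqrt{N_-N_+}}N .\tag{6}$$
Since $N\ge N_-+N_+$, the last factor is at most $\min\{1,2\sqrt{N_-/N}\}$. In particular, $\Delta$ does not increase when the space is enlarged.

Suppose in addition that $W$ is spanned by vector monomials, that $q=\tau^je$, and that $g\in q+W$ is an even or an odd function. Then $b^{-j}g(b\tau)\in q+W$. Since $I^*_-\subset[-1,1]$,
$$N_-\le2b^{-2j-1}\|g\|_{L^2(0,b)}^2.\tag{7}$$

**Degrees one and two.** The mean values of $\tau^2,\tau^3,\tau^4$ on $I^*_\pm$ are
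$$2\pm\sqrt3,\qquad4\pm\tfrac94\sqrt3,\qquad\tfrac{44}5\pm5\sqrt3 .$$
Thus $\Delta(\mathbb R\tau e)=1/2$, and $\Delta(V_1)=2^{-d_1}$.

Let $e,e'$ be unit vectors and put $\epsilon=1-(e\cdot e')^2$. The Gram matrices of $(\tau e,\tau^2e')$ for normalized Lebesgue measure on $I^*_\pm$ have determinants
$$\tfrac{113}{80}+\tfrac{499}{16}\epsilon\pm\sqrt3\big(\tfrac45+18\epsilon\big).$$
The average of these two matrices has determinant $\frac85(1+10\epsilon)$. Hence
$$\Delta(\operatorname{span}\{\tau e,\tau^2e'\})^2=\frac{481+10910\epsilon+4225\epsilon^2}{2^{14}(1+10\epsilon)^2}\le2^{-5}.$$
The last inequality is equivalent to $31-670\epsilon+46975\epsilon^2\ge0$, and this quadratic has negative discriminant. The mean values of $\tau^4$ also give $\Delta(\mathbb R\tau^2e')=\sqrt{61}/44<2^{-3/2}$.

By the singular value decomposition, $E_1$ and $E_2$ have orthonormal bases $(e_i)$ and $(e_j')$ with $e_i\cdot e_j'=0$ for $i\ne j$. The Gram matrices of $V_1\oplus V_2$ then split into blocks of the three types just computed. So
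$$\Delta(V_1\oplus V_2)\le2^{-d_1-\frac32d_2}.$$

**Odd degrees.** Starting from $V_1$, add basis monomials of odd degree $j\ge3$ one at a time. At each step let $g$ minimize the $L^2(I^*)$ norm on $q+W$. It is odd, so (7) and $b>2.7$ give $N_-/N\le2b^{-7}<2^{-8}$. Each factor in (6) is therefore at most $2^{-3}$. By monotonicity,
$$\log_2\Delta(V)\le-d_1-3\sum_{j\ge3\text{ odd}}d_j.\tag{8}$$

**Even degrees.** Starting instead from $V_1\oplus V_2$, add basis monomials of even degree $j\ge4$. The minimizer now has the form $g+\tau v$, where $v\in E_1$ and $g\in q+W$ is even.

The two summands are orthogonal on $[-\sigma,\sigma]$, so $\frac23\sigma^3|v|^2\le N$. Since $(b/\sigma)^3=26+15\sqrt3<52$, it follows that $\|\tau v\|^2_{L^2(0,b)}\le26N$. Therefore
$$\|g\|_{L^2(0,b)}\le(1+\sqrt{26})\sqrt N<7\sqrt N.$$
Now (7) gives $N_-/N\le98b^{-9}<2^{-5}$. Each factor in (6) is at most $2^{-3/2}$, and hence
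$$\log_2\Delta(V)\le-d_1-\tfrac32\sum_{j\ge2\text{ even}}d_j.\tag{9}$$

Add one third of (8) to two thirds of (9). ∎

## 6. Proof of Theorem 1(b)

Take $\lambda=\lambda_p$. Then $\gamma_\lambda(0)=p$, and every interval containing $0$ is regular.

**Step 1: finite order of vanishing.** Apply (5) to the single interval $[0,2r]$. This gives $\Delta_\lambda([0,2r])\ge c_1:=ce^{-2C_0}$. Every factor in (4) is at most $1$, so each $\pi_i$ is at least $c_1^2/4$. Thus
$$G([0,r])\ge\tfrac14c_1^2\,G([0,2r]),\qquad\text{and so}\qquad G([0,2^{-i}T])\ge(c_1^2/4)^i\,G([0,T]).$$
For $\zeta\neq0$, the integral $\int_0^r|P(\tau)\zeta|^2d\tau$ is therefore bounded below by a constant times a power of $r$. Hence the smooth function $P(\tau)\zeta$ has a nonzero Taylor series at $0$.

**Step 2: the limit at small scales.** Let
$$F_j=\{\zeta\in\mathbb R^n:\ P(\tau)\zeta=O(\tau^j)\}.$$
These subspaces decrease, and by Step 1 they are eventually zero. Also $\dim F_1=\dim\ker Q(0)=\ell(p)$.

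Taking the coefficient of $\tau^j$ identifies $F_j/F_{j+1}$ with a subspace $E_j\subset\mathbb R^k$. Put $V=\bigoplus_j\tau^jE_j$, and note that $\sum_{j\ge1}\dim E_j=\ell(p)$.

Choose a basis $\zeta_1,\dots,\zeta_n$ adapted to the filtration, and let $j_i$ be the order of $P(\tau)\zeta_i$. As $r\to0$ with either sign, the functions $r^{-j_i}P(r\tau)\zeta_i$ converge uniformly on $I^*$ to a basis of $V$. By the invariance and symmetry of (4), and by Proposition 7,
$$\lim_{r\to0,\ r\neq0}\Delta_\lambda(rI^*)=\Delta(V)\le2^{-\ell(p)}.\tag{10}$$

**Step 3: averaging over scales.** Fix a small $r_0>0$, and put $r_{ij}=r_0(-\sigma)^ib^{-j}$. For $i,j\ge0$ we have $0<|r_{ij}|\le r_0$. The interval $r_{ij}I^*$ has midpoint $r_{ij}$ and endpoints $r_{i+1,j}$ and $r_{i,j-1}$. Hence
$$\nu_{r_{ij}I^*}=\tfrac12(\delta_{r_{ij}}-\delta_{r_{i+1,j}})+\tfrac12(\delta_{r_{ij}}-\delta_{r_{i,j-1}}).$$
The sum over $0\le i,j<N$ telescopes, and its total variation is at most $2N$. So (5) gives
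$$N^2\log c\le N^2\sup_{0<|r|\le r_0}\log\Delta_\lambda(rI^*)+2C_0N .$$
Divide by $N^2$, let $N\to\infty$, and then let $r_0\to0$. By (10), $c\le2^{-\ell(p)}$. ∎

## 7. Proof of Theorem 2

The Prékopa–Leindler inequality, applied to the measures of slices, shows that $\mathrm{BM}_c$ is preserved by taking a product with a Euclidean space. It therefore suffices to treat $\mathbb G_\ell$, so that $n=\ell+1$.

The space $\mathbb G_\ell$ is complete, since $|\dot x|\le1$ and $|\dot y|\le|x|$ along unit-speed curves. An abnormal curve must stay in $\{x=0\}$, and is therefore constant. So $\mathbb G_\ell$ is *ideal* in the sense of [BR].

We use the following result of Barilari and Rizzi [BR, Theorem 4 and Section 5], which covers rank-varying structures, including the Grushin plane.

> On an ideal sub-Riemannian manifold with a smooth measure, let $\mu_0,\mu_1$ be compactly supported probability measures with densities $\rho_0,\rho_1$. Their Wasserstein midpoint has a density $\rho_{1/2}$. Almost every geodesic $\gamma$ of the optimal transport is either constant or has endpoints outside the cut locus, and satisfies
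> $$\rho_{1/2}(\gamma_{1/2})^{-1/n}\ge\beta_+^{1/n}\rho_0(\gamma_0)^{-1/n}+\beta_-^{1/n}\rho_1(\gamma_1)^{-1/n}.$$

Here $\beta_-$ and $\beta_+$ are the volume distortions of the contractions by $1/2$ towards $\gamma_0$ and $\gamma_1$, respectively. For a constant geodesic at a Riemannian point, both equal $2^{-n}$. Almost every point of $\mathbb G_\ell$ is Riemannian.

We will prove that, outside the cut locus,
$$2^n\sqrt{\beta_-\beta_+}\ge2^{-\ell}.\tag{11}$$
This suffices. Indeed, take $\mu_i$ uniform on compact sets $A_i$ of positive measure. The arithmetic–geometric mean inequality gives $\rho_{1/2}\le2^\ell(|A_0||A_1|)^{-1/2}$. Integrating over $\operatorname{Mid}(A_0,A_1)$ proves the theorem.

**The Jacobian.** With momenta $(u,v)\in\mathbb R\times\mathbb R^\ell$, we have $2H=u^2+x^2|v|^2$. Along a geodesic, $v$ is constant. Putting $\omega=|v|$, the equations are
$$\ddot x=-\omega^2x,\qquad\dot y=x^2v.$$
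Suppose $\omega>0$. On a nonconstant geodesic, write $x=a\sin\theta$ and $u=a\omega\cos\theta$, with $a>0$ and $\dot\theta=\omega$.

Consider a segment of duration $t$, with subscripts $0$ and $1$ for initial and final values. Put $W=\int x^2$ and $Y=\omega W$. Let $J$ be the Jacobian of its endpoint with respect to the initial momentum. The directions orthogonal to $v$ contribute the factor $W^{\ell-1}$.

For the remaining two variables $(u_0,\omega)$, we use
$$x_1=x_0\cos\omega t+\frac{u_0}\omega\sin\omega t,\qquad u_1\,dx_1+\omega\,dY=t\,(u_0\,du_0+\omega x_0^2\,d\omega).$$
The second identity is the first variation of the action $tH$. Together they give
$$\frac{\partial(x_1,Y)}{\partial(u_0,\omega)}=\frac t{\omega^3}\big(2H\sin\omega t-\omega t\,u_0u_1\big).$$
Therefore
$$J=a^2t^2\,g\,W^{\ell-1},\qquad g=\frac{\sin(\theta_1-\theta_0)}{\theta_1-\theta_0}-\cos\theta_0\cos\theta_1 .$$

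This expression is unchanged by reversing the segment. Using subscripts $\pm$ for its two halves, we thus have $\beta_\pm=|J_\pm/J|$. Consequently
$$2^n\sqrt{\beta_-\beta_+}=\frac{\sqrt{|g_-g_+|}}{|g|}\left(\frac{2\sqrt{W_-W_+}}{W_-+W_+}\right)^{\ell-1}.\tag{12}$$

A minimizing segment has $\theta_1-\theta_0\le\pi$. Otherwise, choose an interior subsegment of phase length $\pi$ whose initial $u$ is nonzero. Changing the sign of that $u$ preserves the length and endpoints of the subsegment. This produces a minimizer with a corner, which is impossible because all minimizers are normal.

We may therefore write the phase interval as $[\phi-h,\phi+h]$, with $0<h\le\pi/2$. Put $s=\sin h$, $C=\cos h$ and $S=s/h$.

**The first factor in (12).** With $Z=SC-\cos^2\phi$, direct expansion gives
$$g=Z+s^2,\qquad g_-g_+=Z^2+s^2Z+s^2S(S-C).$$
Hence
$$4g_-g_+-g^2=3\Big(Z+\frac{s^2}3\Big)^2+\frac{4s^4}{h^2}\Big(1-h\cot h-\frac{h^2}3\Big)\ge0.$$
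Here we used that the Taylor series $1-h\cot h=h^2/3+\cdots$ has nonnegative coefficients. So the first factor is at least $1/2$.

**The second factor in (12).** Up to a common positive constant,
$$W_++W_-=h-sC\cos2\phi,\qquad W_+-W_-=s^2\sin2\phi .$$
The series $\arcsin^2s=s^2+s^4/3+\cdots$ has nonnegative coefficients. By Cauchy–Schwarz,
$$\tfrac2{\sqrt3}s^2|\sin2\phi|+sC\cos2\phi\le\sqrt{s^2+s^4/3}\le h .$$
Thus $|W_+-W_-|\le\frac{\sqrt3}2(W_++W_-)$, which is equivalent to
$$\frac{2\sqrt{W_-W_+}}{W_-+W_+}\ge\frac12 .$$

This proves (11) when $\omega>0$. The computation applies to every nonconstant normal segment with $0<\omega t\le\pi$ and $J\neq0$. The Jacobians depend continuously on the initial momentum, so the case $\omega=0$ follows by a limit. ∎
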